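# A Short Proof of Hardness Escalation for Polynomial Threshold Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Beame, Huynh and Pitassi stated in 2009 that any 3-CNF formula of large resolution rank can be lifted to a formula that is hard for $\mathrm{Th}(k)$, the semantic proof system whose lines are polynomial inequalities of degree at most $k$. Their argument goes through multiparty communication complexity, and one of its lemmas was later found to be incorrect. We give a short, elementary proof of the theorem, with stronger bounds.

- A 3-CNF formula on $m$ variables with resolution rank $r$ lifts to a formula of size $n=m^{O(k)}$ that requires rank $\Omega(r\log n)$ and tree-like size $n^{\Omega(r)}$ in $\mathrm{Th}(k+1)$. Both bounds are tight.
- The restriction $k\le(1-\epsilon)\log\log n$ is relaxed to $k\le m$.

The proof combines a count of threshold functions with a two-party simulation in the style of Raz and McKenzie. It does not cover the extension, also claimed in 2009, to proof systems defined by arbitrary randomized multiparty protocols.

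## 1 Introduction

Lower bounds for semi-algebraic proofs are often tailored to one formula and one set of inference rules. The system $\mathrm{Th}(k)$ of Beame, Pitassi and Segerlind [2] removes the dependence on the rules. It allows any sound inference from two inequalities of degree at most $k$, so its lower bounds carry over to Cutting Planes, Lovász–Schrijver, and their higher degree versions.

Beame, Huynh and Pitassi [1] proposed to remove the dependence on the formula as well, by a method they call *hardness escalation*. Their Theorem 1.1 says that a 3-CNF formula on $m$ variables with resolution rank $r$ can be lifted to a formula of size $n=m^{O(k)}$ that requires $\mathrm{Th}(k+1)$ rank $r^{\Omega(1)}/\log^{O(1)}n$ and tree-like size $\exp(r^{\Omega(1)})$, provided that $k\le(1-\epsilon)\log\log n$.

Their argument converts a refutation into a randomized number-on-forehead protocol and extracts a Boolean function from the protocol. It then applies the relation between decision trees and approximate degree, followed by the multiparty pattern matrix method. The extraction step, Lemma 3.5 of [1], is incorrect, as Huynh and Nordström pointed out [15] (see also the footnote in [13, Section 1]). It treats the clause found by the protocol as a function of the encoded assignment, whereas two encodings of one assignment may lead to different clauses. We know of no earlier correct proof of the lifting statement for degree two or more.

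We prove the following.

**Theorem 1.1.** *Let $F$ be an unsatisfiable 3-CNF formula on $m\ge2$ variables with resolution rank $r$, and let $1\le k\le m$. There is an explicit CNF formula $G=\mathrm{Lift}_k(F)$ of size $n=m^{O(k)}$ such that*

- *every $\mathrm{Th}(k+1)$ refutation of $G$ has rank $\Omega(r\log n)$;*
- *every tree-like $\mathrm{Th}(k+1)$ refutation of $G$ has size $n^{\Omega(r)}$;*
- *$G$ has a tree-like resolution refutation of rank $O(r\log n)$ and size $n^{O(r)}$.*

*The implied constants are absolute. In particular, if $r=m^{\Omega(1)}$ then the two lower bounds are $n^{\Omega(1/k)}$ and $\exp(n^{\Omega(1/k)})$.*

This contains Theorem 1.1 of [1], whose hypothesis on $k$ implies $k=O(\log\log m)$.

The lift replaces each variable of $F$ by a table and a pointer into that table. The tables are long, but the pointers have only $O(km\log m)$ bits in all. Once the tables are fixed, a proof line is a low degree inequality in the pointer bits, and such an inequality has a description much shorter than a single table. So a player who holds the tables can describe the line to a player who holds the pointers, and the second player can evaluate it and reply with one bit. The Raz–McKenzie simulation tolerates these long descriptions and in effect charges only for the replies.

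Thus two players suffice for every degree, and only the length of the pointers depends on $k$. We need no randomized protocols, bounds on coefficients, approximate degree or discrepancy. Every step is proved below.

The authors of [1] also claim their bounds for the systems $T^{cc}(k)$ and $R^{cc}(k)$, whose lines or inferences are checked by arbitrary efficient $k$-party randomized protocols (their Theorems 3.6 and 3.10). Those claims rest on the same faulty step, and we do not prove them. We return to them in Section 5.

**Related Work on Hardness Escalation** Göös and Pitassi [13], building on [15], prove $\mathrm{Th}(k)$ lower bounds for lifts of formulas with large critical block sensitivity, by reduction from multiparty set disjointness [19]. Itsykson and Riazanov [17] treat further specific formulas by communication arguments. Lower bounds for ordinary randomized protocols cannot give Theorem 1.1. A random 3-CNF formula of large constant density has linear resolution rank [3], yet every assignment falsifies a constant fraction of its clauses. Sampling then finds a falsified clause quickly, even after lifting.

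For degree one, resolution rank can be lifted through real communication protocols [4, 10, 12]. These results descend from the simulation of Raz and McKenzie [18], as does ours. Thickness, Lemma 3.2 and the alternation of two kinds of steps in Theorem 3.3 are their ideas, which we use in the form given by Göös, Pitassi and Watson [14]. Our choice of a table is a simple case of the hitting argument in [7]. Simulations in which one player may send far more than the other appear in [6].

Lemma 3.1 adapts Chow's argument [8], which Bruck extended to polynomials [5]. The closest use of counting that we know is by de Rezende, Engström, Ghannane and Risse [9]. They use the small number of possible lines to prove superpolynomial tree-like lower bounds for random clique formulas, in $\mathrm{Th}(k)$ among other systems. Our contribution is to count the lines *after fixing the tables*, which brings every degree within reach of the two-party simulation.

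**Outline of the Paper** Section 2 turns refutations into decision trees. Section 3 defines the lift and proves Theorem 1.1. Section 4 records two further consequences, and Section 5 discusses what remains open.

## 2 Preliminaries

Logarithms are to base 2. The size of a CNF formula is its number of literal occurrences.

### 2.1 Search Problems and Decision Trees

For an unsatisfiable CNF formula $F$, the problem $F_{\text{search}}$ is to find a clause of $F$ falsified by a given assignment.

**Definition** A *decision tree* is a binary tree whose internal nodes are labeled by Boolean functions of the assignment, called *queries*. It *solves* $F_{\text{search}}$ if every assignment reaches a leaf labeled by a clause that it falsifies. It is *ordinary* if every query is a single variable.

The *rank* of a refutation is the length of the longest path in its graph of inferences. The resolution rank of $F$ is the least rank of a resolution refutation of $F$. The following is folklore.

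**Proposition 2.1.** *The resolution rank of $F$ equals the least height of an ordinary decision tree solving $F_{\text{search}}$. A tree of height $h$ yields a tree-like refutation of rank at most $h$.*

*Proof.* Given a refutation, walk back from the empty clause, querying the resolved variable and moving to the falsified antecedent.

Given a tree with no repeated query on any path, label its nodes from the leaves up by clauses that their paths falsify. If the clause at some child omits the queried variable, copy it. Otherwise resolve the two clauses. The root receives the empty clause. □

### 2.2 Threshold Proofs and Clause Search

**Definition** A $\mathrm{Th}(k)$ *refutation* of a CNF formula $G$ is a sequence of lines $p\ge0$, where each $p$ is a real polynomial of degree at most $k$. Each line is either a clause of $G$, written as a linear inequality, or is implied over Boolean assignments by at most two earlier lines, its *antecedents*. The last line is false on all assignments. The *size* is the number of lines. The refutation is *tree-like* if each line is used at most once as an antecedent.

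The next lemma is also standard [16, 2].

**Lemma 2.2.** *A $\mathrm{Th}(k)$ refutation of $G$ of rank $R$ yields a decision tree of height at most $R$ that solves $G_{\text{search}}$ and whose queries are lines of the refutation. A tree-like refutation of size $S$ yields such a tree of height at most $\log_{3/2}S$.*

*Proof.* A false line that is not a clause of $G$ has a false antecedent, and one query finds such an antecedent. Walking back from the last line proves the first claim.

For the second, maintain a subtree of the refutation whose root is false, and in which every false line is a clause of $G$ or has a false antecedent in the subtree. Let $\lambda$ be the number of occurrences of clauses of $G$ in the subtree. If $\lambda=1$, that clause is false.

Otherwise descend from the root, always to the antecedent whose subtree has more of these occurrences, until reaching a line $L$ whose subtree has at most $2\lambda/3$. It has more than $\lambda/3$. Query $L$. If it is false, keep only its subtree, and if it is true, delete its subtree. In both cases the invariant holds and at most $2\lambda/3$ occurrences remain. □

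## 3 Hardness Escalation for CNF formulas

Let $F$ be an unsatisfiable CNF formula over $e_1,\dots,e_m$. Let $b\ge1$ and $A=\{0,1\}^b$. We replace each $e_i$ by a *table* $x_i:A\to\{0,1\}$, given by $2^b$ variables $x_{i,a}$, and a *pointer* $y_i\in A$, given by $b$ variables. The pair $(x,y)$ *encodes* the assignment $e_i=x_i(y_i)$.

**Definition** For every clause $C$ of $F$, on variables $\{e_i:i\in I\}$, and every tuple $(a_i)_{i\in I}\in A^I$, the formula $\mathrm{Ind}_b(F)$ contains the clause
$$\bigvee_{i\in I}(y_i\ne a_i)\ \vee\ C[e_i:=x_{i,a_i}].\tag{1}$$
Here $y_i\neq a_i$ stands for a disjunction of $b$ literals.

The pair $(x,y)$ falsifies (1) exactly when $y_i=a_i$ for all $i\in I$ and the encoded assignment falsifies $C$. Hence $\mathrm{Ind}_b(F)$ is unsatisfiable.

**Overview of the Argument**

View a query as a matrix with rows indexed by $x$ and columns by $y$. We first show that a low degree inequality has few distinct rows. We then show that any decision tree for the lifted formula whose queries have few rows yields an ordinary decision tree for $F$ of comparable height. It remains only to choose $b$.

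### 3.1 Threshold Queries Have Few Rows

**Definition** The *rows* of a query $Q(x,y)$ are the distinct sets $\{y\in A^m: Q(x,y)\text{ is true}\}$ obtained as $x$ varies.

**Lemma 3.1.** *An inequality $p(x,y)\ge0$ of degree at most $k+1$ has at most $2^c$ rows, where $c=(mb+1)^{k+1}$.*

*Proof.* Give each row $U$ the list of sums $\sum_{y\in U}\mu(y)$, where $\mu$ ranges over the multilinear monomials of degree at most $k$ in the $mb$ pointer variables. There are at most $(mb+1)^k$ monomials, and each sum is an integer between $0$ and $2^{mb}$. So there are at most $2^c$ lists.

Suppose that the rows $U$ and $U'$ of $x$ and $x'$ have the same list. The polynomial $\Delta(y)=p(x,y)-p(x',y)$ has degree at most $k$, because the monomials of $p$ without table variables cancel. Hence $\Delta$ has the same sum over $U$ as over $U'$, and so
$$\sum_{y\in U\setminus U'}\Delta(y)=\sum_{y\in U'\setminus U}\Delta(y).$$
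Every term on the left is positive and every term on the right is negative. Both sums must be empty, so $U=U'$. □

### 3.2 From Few Rows to Ordinary Decision Trees

For a set $Z$ of tuples, $Z_J$ denotes its projection onto the coordinates in $J$. We write $J-i$ for $J\setminus\{i\}$. Fix an integer $K\ge2$.

**Definition** Let $Z\subseteq A^J$ and $i\in J$. An *$i$-fiber* of $Z$ is the set of all points of $Z$ that project to a given point of $Z_{J-i}$. The set $Z$ is *thick* if, for every $i\in J$, each $i$-fiber has at least $K$ points.

**Lemma 3.2.** *Let $Z\subseteq A^J$.*

*(i) If $Z$ is thick, then so is $Z_{J-i}$ for every $i\in J$.*

*(ii) $Z$ has a thick subset of size at least $|Z|-K\sum_{i\in J}|Z_{J-i}|$.*

*Proof.* For (i), take a point of $Z_{J-i}$ and extend it to a point of $Z$. For $j\ne i$, the $j$-fiber through the extension projects injectively into the $j$-fiber through the given point.

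For (ii), repeatedly delete a fiber with fewer than $K$ points. Deleting an $i$-fiber removes a point from the projection onto $J-i$, so this happens at most $|Z_{J-i}|$ times for each $i$. □

**Theorem 3.3.** *Let $F$ be a CNF formula on $m$ variables with resolution rank $r$, and let $G=\mathrm{Ind}_b(F)$. For an integer $c\ge1$ put*
$$K=(c+2)mb,\qquad \gamma=\frac{2^b}{4mK}.$$
*If a decision tree of height $h$ solves $G_{\text{search}}$ and each of its queries has at most $2^c$ rows, then $h\ge\frac r2\log\gamma$.*

*Proof.* Since $r\le m$ and $\log\gamma\le b$, we may assume that $\gamma>1$ and $h\le mb$. We give an algorithm that solves $F_{\text{search}}$ on input $\alpha\in\{0,1\}^m$ by reading at most $2h/\log\gamma$ bits of $\alpha$. By Proposition 2.1 this suffices.

The algorithm keeps a node $v$ of the given tree, the set $J\subseteq[m]$ of unread coordinates, a set $X$ of table tuples, and a set $Y$ of pointer tuples. Let $t$ be the depth of $v$ and let $q=m-|J|$. The invariants are as follows.

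1. Every $(x,y)\in X\times Y$ reaches $v$ and satisfies $x_i(y_i)=\alpha_i$ for all $i\notin J$.
2. $Y_J$ is thick and has density at least $\gamma^q4^{-t}$ in $A^J$.
3. $X_J$ has density at least $2^{-ct-q}$ in $(\{0,1\}^A)^J$.

Initially $v$ is the root, $J=[m]$, and $X$ and $Y$ contain all tuples. The invariants hold because $2^b\ge K$. While $v$ is not a leaf, the algorithm takes one of two steps, breaking ties in a fixed way.

**Reading a bit.** Suppose that $|Y_{J-i}|\ge|Y_J|/(4mK)$ for some $i\in J$. Call a table $w:A\to\{0,1\}$ *bad* if $w(y_i)$ is constant on some $i$-fiber of $Y_J$. There are at most $2^{b(m-1)}$ such fibers, and $y_i$ takes at least $K$ values on each. So the fraction of bad tables is at most
$$2^{b(m-1)+1-K}\le 2^{-cmb-mb}\le2^{-ct-q-1},$$
where we used $t\le mb$ and $q+1\le m$.

Let $\delta(w)$ be the density of the projection of $\{x\in X:x_i=w\}$ onto $J-i$. The average of $\delta(w)$ over all $w$ is the density of $X_J$, which is at least $2^{-ct-q}$. Bad tables contribute at most $2^{-ct-q-1}$ to this average. Hence some $w$ that is not bad has $\delta(w)\ge2^{-ct-q-1}$.

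Read $\alpha_i$. Keep only those $x\in X$ with $x_i=w$ and those $y\in Y$ with $w(y_i)=\alpha_i$, and remove $i$ from $J$. Invariants 1 and 3 hold by construction. Since $w$ takes both values on every $i$-fiber, the projection of $Y$ onto the remaining coordinates is unchanged. It is thick by Lemma 3.2(i). By the choice of $i$, its density is at least $2^b/(4mK)=\gamma$ times the previous density. This gives invariant 2.

**Descending the tree.** Otherwise $|Y_{J-i}|<|Y_J|/(4mK)$ for all $i\in J$. Partition $X$ according to the row of the query at $v$, and keep a class whose projection onto $J$ is largest. This projection has size at least $2^{-c}|X_J|$.

On $X\times Y$ the query now depends only on $y$, so its answer splits $Y$ into two parts. One of them, $Y'$, has $|Y'_J|\ge|Y_J|/2$. By Lemma 3.2(ii), $Y'_J$ has a thick subset $Z$ with
$$|Z|\ \ge\ \frac{|Y_J|}2-Km\cdot\frac{|Y_J|}{4mK}\ =\ \frac{|Y_J|}4 .$$
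Replace $Y$ by $\{y\in Y':y_J\in Z\}$ and move $v$ to the child given by the answer on $Y'$. As $t$ increases by one, all three invariants hold.

**Reaching a leaf.** Each step increases $q+t$, so the algorithm reaches a leaf. Its label is a clause (1), arising from some $C$ and $(a_i)_{i\in I}$, and every pair in the nonempty set $X\times Y$ falsifies it. In particular, for $i\in I$ the pointer $y_i$ is constant on $Y$. Since $Y_J$ is thick, no such $i$ lies in $J$. By invariant 1, $\alpha$ agrees on $I$ with an encoded assignment that falsifies $C$. The algorithm outputs $C$.

Finally, densities are at most 1, so invariant 2 gives $\gamma^q\le4^h$. Thus $q\le2h/\log\gamma$. □

### 3.3 Choosing the Pointer Length

*Proof of Theorem 1.1.* Let $u=\lceil\log m\rceil$ and $b=80ku$, and define $\mathrm{Lift}_k(F)=\mathrm{Ind}_b(F)$. We may assume that $r\ge1$. The formula $F$ has $O(m^3)$ distinct clauses. Each gives at most $2^{3b}$ clauses of width at most $3(b+1)$, and each nonempty one gives at least $2^b$. Hence $n=2^{\Theta(b)}=m^{O(k)}$.

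By Lemma 3.1, each line of a $\mathrm{Th}(k+1)$ refutation has at most $2^c$ rows, where $c=(mb+1)^{k+1}$. Since $k\le m\le2^u$, we have $mb+1\le 81u\cdot4^u\le2^{9u}$. Therefore
$$4mK=4m^2b(c+2)\le8(mb+1)^{k+3}\le2^{3+36ku}\le2^{b/2},$$
and so $\log\gamma\ge b/2$. By Lemma 2.2 and Theorem 3.3, every refutation has rank at least $rb/4$, and every tree-like refutation has size at least $(3/2)^{rb/4}$. These are the claimed lower bounds. If $r=m^{\Omega(1)}$, then $r=n^{\Omega(1/k)}$.

For the upper bound, take an ordinary decision tree of height $r$ for $F_{\text{search}}$. Replace each query to $e_i$ by $b$ queries to the bits of $y_i$ and one query to the selected entry of $x_i$. The resulting tree solves $G_{\text{search}}$ and has height $r(b+1)$. Now apply Proposition 2.1. □

## 4 Other Selectors and Proof Systems

The tensor lift $\mathrm{Lift}^{\mathrm T}_{d,\ell}(F)$ of [1] uses pointers in $A=[\ell]^d$. Each of the $d$ coordinates is written in unary with $\ell$ variables, and extra clauses require the encoding to be valid.

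For $\ell=2$, substitute for the second variable of each pair the negation of the first. This does not increase degree, and it turns the tensor lift into $\mathrm{Ind}_d(F)$. So the lower bounds of Theorem 1.1 also hold for $\mathrm{Lift}^{\mathrm T}_{b,2}(F)$. For large $\ell$, we obtain the degree claimed in [1] for the $d$-dimensional lift, although with a larger $\ell$ than is used there.

**Corollary 4.1.** *There is an absolute constant $c_0$ with the following property. Let $F$ be a CNF formula on $m$ variables with resolution rank $r$, let $d\ge1$, and let $\ell\ge(2md)^{c_0d}$ be a power of two. Then $\mathrm{Lift}^{\mathrm T}_{d,\ell}(F)$ requires $\mathrm{Th}(d)$ rank at least $\frac r4\log\ell$ and tree-like size $\ell^{\Omega(r)}$.*

*Proof.* Consider only validly encoded pointers, which never falsify the extra clauses. The proof of Theorem 3.3 applies unchanged to $A=[\ell]^d$, with $b=d\log\ell$. There are now $md\ell$ pointer variables, so the proof of Lemma 3.1 gives $c=(mb+1)(md\ell+1)^{d-1}$. Then
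$$4mK\le 2(2md)^{d+2}\,\ell^{d-1}\log^2\ell\le\ell^{d-1/2}$$
for a large enough $c_0$. Hence $\gamma\ge\sqrt\ell$, and Lemma 2.2 completes the proof. □

The rank bound of Theorem 1.1 also holds for the system $R(\mathrm{Th}(k+1))$ considered in [1]. Its lines are arbitrary disjunctions of inequalities and their negations. Its rules are weakening, cuts on an inequality, and $\mathrm{Th}(k+1)$ inferences applied in the presence of common side disjuncts. When the conclusion of a rule is false, querying at most one inequality identifies a false antecedent. A refutation of rank $R$ therefore gives a decision tree of height at most $R$, to which Lemma 3.1 and Theorem 3.3 apply.

## 5 Discussion

The only property of threshold lines that we used is that they have few rows. Lines computed by communication protocols need not have this property. The function $x_1(y_1)$ has a protocol of cost $b+1$ and has $2^{2^b}$ rows. So our argument does not reach $T^{cc}(k)$ or $R^{cc}(k)$.

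The claim of [1] for $R^{cc}(k)$ appears to need new ideas even for two players. Since that system allows arbitrary fan-in, the claim amounts to a lower bound for pseudodeterministic protocols for $G_{\text{search}}$, that is, randomized protocols that return one fixed answer on each input with high probability. Applied to a random 3-CNF formula, it would separate pseudodeterministic from randomized communication for a total search problem with efficiently checkable solutions. Such a separation is conjectured in [11], and we know of no proof. Separations for partial functions appear in [11, 20], and both papers note that no general lifting theorem is known for this model.

A second question concerns size. Our simulation follows a single path and loses density at every step, so it says nothing about small refutations of large rank that are not tree-like. It would be interesting to know whether the bound on rows is enough to lift resolution width to dag-like $\mathrm{Th}(k)$ size.
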